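\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\GL}{GL}
\newcommand{\calA}{\mathcal A}\newcommand{\calE}{\mathcal E}
\newcommand{\calO}{\mathcal O}\newcommand{\calX}{\mathcal X}
\newcommand{\F}{\mathbb F}\newcommand{\bbP}{\mathbb P}\newcommand{\bbA}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\Sym}{\mathfrak S}\newcommand{\frH}{\mathfrak H}
\newcommand{\muhat}{{\boldsymbol\mu}}\newcommand{\bfS}{{\mathbf S}}

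\title{Indecomposable parabolic structures on a fixed bundle over the projective line: the range of polynomiality and purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Letellier conjectured that the number of geometrically indecomposable parabolic structures on a bundle $\bigoplus_{i=1}^f\calO(b_i)^{m_i}$, $b_1>\dots>b_f$, is a polynomial in $q$, and that this polynomial is given by the cohomology of a space of Higgs fields. We determine the degrees $b_i$ for which these statements hold for all multiplicities. The first one holds if and only if $b_1-b_f\le1$. In particular it holds for the generic bundle of every rank and degree. The second one holds if and only if $f=1$. We also prove the cohomological conjecture for all bundles $\calO(a)^{n-1}\oplus\calO(b)$ and for all bundles of rank at most three.
\end{abstract}

\tableofcontents

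\section{Introduction}

Let $\calE$ be a vector bundle of rank $n$ on $\bbP^1_{\F_q}$ and let $D=a_1+\dots+a_r$ be a reduced divisor. A \emph{parabolic structure} on $\calE$ is the choice of a flag in each fibre $\calE(a_i)$; no weights are involved. Following Letellier \cite{L1}, we write $\calA^\calE_{\muhat,D}(q)$ for the number of isomorphism classes of geometrically indecomposable parabolic structures with flags of given dimensions. Here $\muhat=(\mu^1,\dots,\mu^r)$ is the tuple of partitions of $n$ formed by the dimensions of the graded pieces, whose order does not matter \cite[Corollary 3.3.9]{L1}.

When $\calE$ is trivial and the points are rational, this number is the Kac polynomial of a star-shaped quiver. Its cohomological interpretation is due to Crawley-Boevey and Van den Bergh \cite{CV} and to Hausel, Letellier and Rodriguez-Villegas \cite{HLR}. For rational points, polynomiality is also known after summing over all bundles of given rank and degree, or over those satisfying a one-sided bound on slopes. This is the work of Schiffmann \cite{Sc}, Plamondon and Schiffmann \cite{PS}, and Mellit \cite{Me}. The present paper is about an individual bundle $\calE$.

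\subsection{The conjectures}

Fix $l\ge1$ and put $\frH=(\Sym_n)^l\rtimes\Sym_l$. An $l$-tuple $\muhat$ of partitions of $n$ defines a Young subgroup $\Sym_\muhat\subset(\Sym_n)^l$, which is normalized by every $w\in\Sym_l$ fixing $\muhat$. For such a $w$, let $D_w$ be a divisor on $\bbP^1_{\F_q}$ with one closed point of degree $e$ for each $e$-cycle of $w$, and let $\muhat_w$ be the induced tuple of partitions. Consider the following statement about $\calE$.

\medskip\noindent\textbf{(P)} \emph{For every $l$ there are virtual representations $M_0,M_1,\dots$ of $\frH$, almost all zero, such that for all $\muhat$, $w$, $q$ and $D_w$}
$$
\calA^\calE_{\muhat_w,D_w}(q)=\sum_i\Tr\big(w\,|\,M_i^{\Sym_\muhat}\big)\,q^i .
$$
It contains the polynomiality conjecture \cite[Conjecture 3.6.2]{L1}. Apart from positivity, it also contains the refinement suggested by Deligne \cite[Conjecture 5.1.1]{L1}.

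Now let $\mathcal D$ be a reduced divisor of degree $l$ on $\bbP^1_{\mathbb C}$, and let $\bfS=(S_1,\dots,S_l)$ be a \emph{generic} tuple of regular semisimple orbits in $\mathfrak{gl}_n$. This means that the traces add up to zero, and that for $0<m<n$ no sum of $m$ eigenvalues from each orbit is zero. Let $X^\calE_\bfS$ be the variety of Higgs fields $\calE\to\calE\otimes\Omega^1(\mathcal D)$ with residues in the $S_i$. Put
$$
\calX^\calE_\bfS=X^\calE_\bfS/{\rm PAut}(\calE),\qquad d_\bfS=l(n^2-n)-2n^2+2 .
$$
These Higgs bundles are irreducible. Hence the action is free, and the quotient is locally closed in Nitsure's moduli space \cite{Ni}. Let $\varepsilon$ be the product of the $l$ sign characters, extended trivially to $\Sym_l$. The main conjecture of \cite{L1}, normalized as in \cite[Conjecture 5.2.7]{L1}, is the following statement.

\medskip\noindent\textbf{(C)} \emph{For every $l$, $\mathcal D$ and $\bfS$ there is an action of $\frH$ on each $H^i_c(\calX^\calE_\bfS,\mathbb C)$ such that for all $\muhat$, $w$, $q$ and $D_w$}
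$$
\calA^\calE_{\muhat_w,D_w}(q)=q^{-d_\bfS/2}\sum_i\Tr\Big(w\,\big|\,\big(\varepsilon\otimes H_c^{2i}(\calX^\calE_\bfS,\mathbb C)\big)^{\Sym_\muhat}\Big)\,q^i .
$$
Clearly (C) implies (P). Letellier proves (C) for $\calE=\calO(a)^n$ \cite[Theorem 5.2.8]{L1}.

\subsection{Main results}

As in \cite[\S3]{L1}, we fix the degrees of the summands and let the multiplicities vary. In this setting we decide both conjectures.

\begin{theorem}\label{main}
Fix integers $b_1>\dots>b_f$, and consider the non-zero bundles $\bigoplus_i\calO(b_i)^{m_i}$ with $m_i\ge0$.

(i) Statement (P) holds for all of them if and only if $b_1-b_f\le1$.

(ii) Statement (C) holds for all of them if and only if $f=1$.
\end{theorem}

The positive part of (i) is a case of the next theorem, proved in \S\ref{count} and \S\ref{characters}.

\begin{theorem}\label{window}
Fix a rank, a degree and integers $\alpha\le\beta$. Consider the sum of the numbers $\calA^\calE_{\muhat,D}(q)$ over the bundles $\calE$ of this rank and degree whose smallest and largest summands are $\calO(\alpha)$ and $\calO(\beta)$. This sum satisfies (P). In particular, (P) holds for every bundle $\calO(a+1)^{m_1}\oplus\calO(a)^{m_2}$.
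\end{theorem}

For special multiplicities we prove the main conjecture with no condition on the degrees (see \S\ref{cases}).

\begin{theorem}\label{positive}
Statement (C) holds for $\calO(a)^{n-1}\oplus\calO(b)$, for all $a$, $b$ and $n$. It also holds for every bundle of rank at most $3$.
\end{theorem}

The proof uses a purity criterion for $\calX^\calE_\bfS$ which applies to every $\calE$ and needs no invariant theory (Theorem \ref{criterion}). The action of $\frH$ is obtained from its character, which is all that (C) asks for.

The negative parts of Theorem \ref{main} follow, after twisting by a line bundle, from the next result (see \S\ref{sharp}).

\begin{theorem}\label{negative}
(i) Let $d\ge2$. For some $m_1,m_2\le6$, some $\muhat$ and some $q$, the number $\calA^\calE_{\muhat,D}(q)$ for $\calE=\calO(d)^{m_1}\oplus\calO^{m_2}$ takes different values at two divisors $D$ consisting of rational points.

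(ii) For some $m_1,m_2\le15$, statement (C) fails for $\calE=\calO(1)^{m_1}\oplus\calO^{m_2}$ with $l=17$ and general $(\mathcal D,\bfS)$. The cohomology of the corresponding $\calX^\calE_\bfS$ is not pure.
\end{theorem}

Independence of the position of the points is stated in \cite[Theorem 1.2.4]{L1} for all bundles $\calO(b_1)^{m_1}\oplus\calO(b_2)^{m_2}$, with a proof written for $m_2=1$ and rational points. By (i) the general statement is not correct. Theorem \ref{main} gives the degrees for which it is.

We do not determine the smallest ranks in which (P) and (C) fail. We also leave open whether the polynomials attached to $\calO(1)^{m_1}\oplus\calO^{m_2}$ have non-negative coefficients.

\section{Counting indecomposable parabolic bundles with bounded slopes}\label{count}

In this section $k=\F_q$.

\subsection{Relation with nilpotent endomorphisms}

We start with a standard identity, used in this context by Schiffmann \cite{Sc}. Let $E$ run over the parabolic bundles whose underlying summands have degrees in a fixed finite set. Let $x^E$ be the monomial recording the underlying bundle and the dimensions of the flags. Then
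\begin{equation}\label{log}
\log\sum_E\frac{|\End(E)_{\rm nil}|}{|\Aut(E)|}\,x^E=\sum_{m\ge1}\frac1{m(q^m-1)}\sum_Jx^{{\rm Res}\,J}.
\end{equation}
Here $J$ runs over the geometrically indecomposable such bundles over $\F_{q^m}$, and ${\rm Res}$ is restriction of scalars to $k$. Indeed, by the Krull--Schmidt theorem the sum on the left is a product over the indecomposables $I$. If $\End(I)$ has residue field of order $Q=q^e$, the corresponding factor is
$$
\sum_{i\ge0}\frac{Q^{i^2-i}}{|\GL_i(\F_Q)|}\,x^{iI}=\exp\sum_{i\ge1}\frac{x^{iI}}{i(Q^i-1)},
$$
and exactly $e$ bundles $J$ over $\F_{q^{ei}}$ restrict to $I^{\oplus i}$.

\subsection{Kernels and cokernels}

Parabolic bundles with flags of bounded length are the torsion-free objects of the abelian category $\mathcal C$ of parabolic coherent sheaves (see \cite{GL,He}). This is the category of coherent modules over the hereditary order of matrices that are triangular along $D$. It is hereditary, and its Euler form $\langle\,,\rangle$ depends only on numerical classes and on the degrees of the $a_i$. Every object is the sum of a bundle and a torsion object. The torsion objects at a point $a$ are the nilpotent representations of a cyclic quiver over $k(a)$. We write $\pi$ for the exact functor ``underlying sheaf''.

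We use the associative Hall product in the form
$$
[A]\diamond[B]=\frac1{|\Hom(A,B)|}\sum_{e\in\Ext^1(A,B)}[\text{middle term of }e].
$$
A one-sided bound on slopes can be tested either on the kernel or on the cokernel of a nilpotent endomorphism, as in \cite{Sc,Me}. For a two-sided bound we need their joint distribution.

\begin{proposition}\label{kercoker}
Let $(E,\theta)$ run over the objects of $\mathcal C$ of class $\gamma$ with an endomorphism such that $\theta^m=0$. Then
$$
\sum_{(E,\theta)}\frac{[\ker\theta]\otimes[\coker\theta]}{|\Aut(E,\theta)|}
=\sum_{H_1,\dots,H_m}\frac{q^{-\sum_{j\ge2}\langle\gamma_j,\gamma_j\rangle}}{\prod_j|\Aut(H_j)|}\,
([H_1]\diamond\dots\diamond[H_m])\otimes([H_m]\diamond\dots\diamond[H_1]),
$$
where $\gamma_j$ is the class of $H_j\oplus\dots\oplus H_m$ and $\sum_j\gamma_j=\gamma$. The term indexed by $(H_j)$ accounts for the pairs with $H_j\simeq(\ker\theta\cap\im\theta^{j-1})/(\ker\theta\cap\im\theta^j)$.
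\end{proposition}

\begin{proof}
We use induction on $m$, with the argument familiar from Green's formula. Put $I=\im\theta$ and $\theta'=\theta|_I$. To give $(E,\theta)$ is to give $(I,\theta')$ and a factorization $I\hookrightarrow E\twoheadrightarrow I$ of $\theta'$. Let $K,C$ be the kernel and cokernel of $\theta$, and $K',C'$ those of $\theta'$. The image $H_1$ of $K\to C$ fits into exact sequences
$$
0\to K'\to K\to H_1\to0,\qquad 0\to H_1\to C\to C'\to0 .
$$
Conversely, fix $(I,\theta')$ and two such sequences. Put $P=K\oplus_{K'}I$, so that $P/K'=H_1\oplus\im\theta'$. An object $E$ inducing these data is an extension of $C'$ by $P$, together with an isomorphism between its push-out to $P/K'$ and the extension $C\times_{C'}I$. Since $\Ext^2(C',K')=0$, such objects exist, and their groupoid is a torsor under the groupoid of extensions of $C'$ by $K'$. Its cardinality is therefore $q^{-\langle C',K'\rangle}=q^{-\langle\gamma_2,\gamma_2\rangle}$. Summing over $H_1$ and the two sequences gives the induction step.
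\end{proof}

\subsection{Polynomiality}

\begin{proposition}\label{poly}
The sum in Theorem \ref{window} is the value at $q$ of a polynomial with rational coefficients, which depends on $D$ only through the degrees of its points.
\end{proposition}

Call a quantity \emph{universal} if, for large $q$, it is a rational function of $q$ depending only on discrete data. These data are splitting types, numerical classes, the degrees of the points involved, and the isomorphism types of torsion objects at these points. The following quantities are known to be universal.
\begin{itemize}
\item[(H1)] Hall numbers and orders of automorphism groups of torsion objects of $\mathcal C$ (Hall, Ringel, Guo; see \cite{Hu}).
\item[(H2)] The same numbers for coherent sheaves on $\bbP^1$ \cite[\S3]{DR}.
\item[(H3)] The number of periodic lattice chains over a local field in given relative positions to two given chains. This follows from the presentation of the affine Hecke algebra \cite{IM}.
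\end{itemize}

\begin{proof}[Proof of Proposition \ref{poly}]
By inclusion and exclusion we may sum over the bundles whose summands have degrees in $[\alpha,\beta]$. Let $\phi$ be the indicator function of the parabolic bundles whose underlying summands have degree $\le\beta$. Let $\phi'$ be that of the objects whose torsion-free part has underlying summands of degree $\ge\alpha$. The first class is closed under subobjects and extensions, and the second under quotients and extensions. So $\phi(E)=\phi(\ker\theta)$ and $\phi'(E)=\phi'(\coker\theta)$ for nilpotent $\theta$.

Apply $\phi\otimes\phi'$ to Proposition \ref{kercoker} with $m=\rk\gamma$. On the left we get the class $\gamma$ part of the series in (\ref{log}). We show that the right side is universal. Write $H_j=V_j\oplus T_j$ with $V_j$ a bundle and $T_j$ torsion.

\emph{Step 1: boundedness.} In a non-zero term, the $\im\theta^j$ are bundles with degrees in $[\alpha,\beta]$. Thus $\ker(\im\theta^{j-1}\to\im\theta^j)$ has finitely many possible classes and splitting types, and its quotient $H_j$ has finitely many possible classes. The summands of $\pi V_j$ are then bounded below, while $\deg\pi V_j\le\deg\pi H_j$. Hence the splitting type of $\pi V_j$ and the classes of $V_j$ and $T_j$ lie in a finite set independent of $q$.

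\emph{Step 2: moving the torsion.} For a bundle $V$ and a torsion object $T$ we have $\Ext^1(T,V)=\Hom(T,(V\otimes k(t))/V)$. Sorting these maps by their image $V'/V$ and their kernel $T'$ gives
$$
[T]\diamond[V]=\sum_{V'\supset V}\sum_{T'}F^T_{V'/V,T'}\,|\Aut(V'/V)|\,q^{\langle V',T'\rangle}\,[V']\diamond[T'],
$$
where $F$ denotes the Hall number. By iteration, $[H_1]\diamond\dots\diamond[H_m]$ is a sum of terms $c\,[K_1]\diamond\dots\diamond[K_m]\diamond[T]$, indexed by bundles $K_j\supset V_j$ of the same rank and a torsion object $T$. The coefficient $c$ depends only on the classes and on $T$, $T_j$, $K_j/V_j$, and it is universal by (H1). The opposite product has a similar expansion, with bundles $C_j\supset V_j$.

For bundles $A,B$ the map $\Ext^1(A,B)\to\Ext^1(\pi A,\pi B)$ is onto, since the parabolic homomorphisms form a subsheaf of finite colength in $\mathcal Hom(\pi A,\pi B)$. So on bundles $\pi$ commutes with $\diamond$, up to a power of $q$ determined by the classes. By (H2), the values of $\phi$ and $\phi'$ on the terms above are universal. They depend on $K_j$ and $C_j$ only through their classes and through $\pi K_j$, $\pi C_j$.

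\emph{Step 3: summing over $V_j$.} We must count, with weight $1/|\Aut|$, the diagrams $K\supset V\subset C$ with given classes, given quotients $K/V$ and $C/V$, and given underlying bundles $\mathcal K$ and $\mathcal L$ of $K$ and $C$. Working in the generic fibre of $\mathcal K$, this count is
$$
\frac1{|\Aut\mathcal K|}\sum_{\mathcal L'\simeq\mathcal L}\ \prod_an_a(\mathcal K,\mathcal L').
$$
Here $a$ runs over $D$ and the supports of the two quotients, $\mathcal L'$ agrees with $\mathcal K$ elsewhere, and $n_a$ counts the triples of lattice chains $K_a\supset V_a\subset C_a$ of the required kind with $\pi K_a=\mathcal K_a$, $\pi C_a=\mathcal L'_a$. The quotient of two nested chains is determined by their relative position. By (H3), $n_a$ is therefore a universal function of the relative position of $\mathcal K_a$ and $\mathcal L'_a$. After twisting $\mathcal K$ by a divisor, the number of $\mathcal L'\simeq\mathcal L$ in given relative positions is a Hall number on $\bbP^1$. So the count is universal.

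\emph{Step 4: conclusion.} The number of ways to choose the supports of the $T_j$ outside $D$ is universal as well. By (\ref{log}) and induction on the rank, the sum of the $\calA^\calE_{\muhat,D}(q)$ is universal. As it takes integer values, it is a polynomial for large $q$.

Finally let $q$ be arbitrary. The geometrically indecomposable structures with endomorphism algebra of given dimension form a constructible set \cite[\S2.2]{L1}. Hence the count over $\F_{q^e}$, multiplied by $|\Aut(\calE)(\F_{q^e})|$, is a linear combination of functions $e\mapsto\lambda^e$ with $\lambda\ne0$. For $e\equiv1\bmod(\deg D)!$ the points of $D$ keep their degrees. The polynomial formula holds for all large $e$ in this progression, so it holds for $e=1$.
\end{proof}

\section{Cohomology of the spaces of Higgs fields}

In this section finite fields $k=\F_q$ have characteristic large compared with $n$, and $q\equiv1\bmod n$. Cohomology is $\ell$-adic and taken over $\bar k$, and $\psi$ is a non-trivial additive character of $k$. We put $G=\Aut(\calE)$, a connected group of rank $n$.

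\subsection{The number of points}

Let $I_D$ be the unique class function on $(\Sym_n)^r$ whose mean value on each Young subgroup $\Sym_\muhat$ is $\calA^\calE_{\muhat,D}(q)$. The following formula is implicit in \cite[\S5.2]{L1}. We give a proof along the same lines.

\begin{proposition}\label{points}
Let $\bfS$ be a generic tuple of regular semisimple orbits in the $\mathfrak{gl}_n(k(a_i))$, and let $v_i\in\Sym_n$ be the action of Frobenius on the eigenvalues of $S_i$. Then $|\calX^\calE_\bfS(k)|=\varepsilon(v)\,q^{d_\bfS/2}I_D(v)$.
\end{proposition}

\begin{proof}
By \cite[Proposition 4.2.1]{L1}, $|X^\calE_\bfS(k)|=q^{-n^2}\sum_{h\in\End(\calE)}\prod_i\widehat{1_{S_i}}(h(a_i))$. By the Kazhdan--Springer formula (see \cite{L2}), the Fourier transform $\widehat{1_{S_i}}$ equals $\varepsilon(v_i)\,|k(a_i)|^{n(n-1)/2}R_{v_i}(\eta_i)$. Here $R_{v_i}(\eta_i)$ is the Deligne--Lusztig induction of the additive character defined by an element of $S_i$. So we must prove that
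\begin{equation}\label{Iv}
I_D(v)=\frac{q-1}{q\,|G|}\sum_h\prod_iR_{v_i}(\eta_i)(h(a_i)).
\end{equation}
Write $h=s+u$ for the Jordan decomposition, and group the terms by $u$ and the algebra $\Lambda=k[s]$. The character formula writes the product as a sum of terms $c\,\psi(\lambda(s))$, with $\lambda$ a linear form on $\Lambda$. Neither $c$ nor $\lambda$ depends on the generator $s$, and $c$ does not depend on the $\eta_i$. On an idempotent of rank $m$ in $\Lambda\otimes\bar k$, the form $\lambda$ is a sum of $m$ eigenvalues at each geometric point of $D$. By genericity, $k$ is the only subalgebra on which $\lambda$ vanishes. The sum of $\psi(\lambda(s))$ over the generators $s$ is thus $q\,m(\Lambda)$, where $m(\Lambda)$ is the M\"obius function of the interval $[k,\Lambda]$ of subalgebras. The right side of (\ref{Iv}) becomes
$$
\frac{q-1}{|G|}\sum_{\Lambda,u}m(\Lambda)\prod_iR_{v_i}(1)\big((s+u)(a_i)\big),
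$$
with $s$ any generator of $\Lambda$. This expression makes sense for all $v$. The mean of $R_{v_i}(1)$ over $\Sym_{\mu^i}$ counts stable flags of type $\mu^i$. So the mean of the expression over $\Sym_\muhat$ is
$$
\frac1{|G|}\sum_E\ \sum_{\Lambda,u\text{ in }\End(E)}(q-1)\,m(\Lambda),
$$
where $E$ runs over the parabolic structures of type $\muhat$.

Let $\chi$ be a character of $k^\times$ of order $n$. Then $\chi\circ\det$ is trivial on $\Lambda^\times$ only for $\Lambda=k$. The same M\"obius inversion shows that the inner sum is $\sum_{g\in\Aut(E)}\chi(\det g)$. This is $|\Aut(E)|$ if $E$ is geometrically indecomposable, and $0$ otherwise. The mean is therefore $\calA^\calE_{\muhat,D}(q)$.
\end{proof}

\subsection{Characters of $\frH$}\label{characters}

Theorem \ref{window} follows from Proposition \ref{poly} and the first part of the next statement.

\begin{proposition}\label{cheb}
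Consider a finite set of bundles of rank $n$. Suppose that the sum of their $\calA^\calE_{\muhat,D}(q)$ is always a polynomial in $q$ depending only on $\muhat$ and on the degrees of the points. Then this sum satisfies (P). If the set consists of one bundle $\calE$, and the $\calX^\calE_\bfS$ over finite fields have pure cohomology, then (C) holds for $\calE$.
\end{proposition}

\begin{proof}
Conjugacy classes of $\frH$ correspond to cycle types of $w\in\Sym_l$ together with a class $v_i$ of $\Sym_n$ for each cycle. The values of $I_D$ are fixed linear combinations of the $\calA^\calE_{\muhat,D}(q)$. So the sum of the $I_D(v)$ over our bundles has the form $\sum_i\chi_i(g)q^i$, where $g\in\frH$ is in the corresponding class and the $\chi_i$ are class functions. By the definition of $I_D$, the formula in (P) holds with $\chi_i$ in place of $M_i$.

Let $B$ be the variety of $l$ distinct points of $\bbA^1$ together with the ordered eigenvalues of a generic tuple $\bfS$. It is geometrically irreducible, and $\frH$ acts freely on it. The spaces $\coprod_\calE\calX^\calE_\bfS$ form a family over $B/\frH$. Its sheaves $R^j$ of cohomology with compact support are lisse on a dense open subset. Proposition \ref{points} and Chebotarev's theorem give an equality of class functions on the arithmetic fundamental group of this subset:
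$$
\sum_j(-1)^j[R^j]=\sum_i\varepsilon\chi_i\otimes\overline{\mathbb Q}_\ell(-i-d_\bfS/2).
$$
The Tate twists of the irreducible representations of $\frH$ are pairwise distinct irreducible sheaves. Hence each $\chi_i$ is a virtual character, which proves (P).

In the pure case, comparing weights shows that $\varepsilon\chi_i$ is a true character. Given complex data $(\mathcal D,\bfS)$, choose a specialization to a finite field which preserves the Betti numbers. Purity and Proposition \ref{points} give $\dim H_c^{2i+d_\bfS}(\calX^\calE_\bfS)=\chi_i(1)$, and the other groups vanish. We let $\frH$ act on this space with character $\varepsilon\chi_i$.
\end{proof}

\subsection{The defect}

For a variety $Y$ over a finite field, define the \emph{defect} $\df Y$ as the largest value of $i-w$ such that $H^i_c(Y)$ has a Frobenius eigenvalue of weight $w$. It is $-\infty$ if the cohomology vanishes. We use the same notation for algebraic spaces, and $\df(Y,\mathcal L)$ for coefficients in an Artin--Schreier sheaf. By \cite{De}, the cohomology of $Y$ is pure if and only if $\df Y\le0$.

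\begin{lemma}\label{defect}
(a) If $Y_0\subset Y$ is closed with complement $U$, then
\begin{gather*}
\df Y\le\max(\df U,\df Y_0),\qquad \df U\le\max(\df Y,\df Y_0+1),\\
\df Y_0\le\max(\df Y,\df U-1).
\end{gather*}

(b) The defect is additive on products, and an affine bundle has the defect of its base.

(c) If $Y\to B$ is a torsor under a connected linear group $H$, then $\df Y=\df B+\rk H$. For connected $H\subset H'$ we thus have $\df(H'\times^HY)=\df Y+\rk H'-\rk H$.

(d) If $\Gm$ acts on $Y$, then $\df Y^{\Gm}\le\df Y$.
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the long exact sequence and the K\"unneth formula.

For (c), let $H=\Gm$ first. The Gysin sequence
$$
H_c^{i-2}(B)(-1)\to H^i_c(B)\to H_c^{i+1}(Y)\to H_c^{i-1}(B)(-1)
$$
gives $\df Y\le\df B+1$. A class of $B$ of maximal defect, and of lowest degree among those, is not in the image of the first map. This gives equality. In general, a Borel subgroup factors $Y\to B$ into affine bundles, a torsor under a maximal torus, and a flag bundle. The last map preserves the defect because its Leray spectral sequence degenerates. The second formula follows by applying the first to $H'\times Y\to H'\times^HY$ and to $H'\to{\rm pt}$.

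For (d), put $Y_N=Y\times^{\Gm}(\bbA^{N+1}\setminus0)$. It is trivial over each cell of $\bbP^N$, so $\df Y_N\le\df Y$. The complement of $Y^{\Gm}\times\bbP^N$ is an $(\bbA^{N+1}\setminus0)$-bundle over a quotient with finite stabilizers. Hence $H^i_c(Y_N)\simeq H_c^i(Y^{\Gm}\times\bbP^N)$ for $2\dim Y<i<2N$. It remains to take $N$ large.
\end{proof}

\subsection{A purity criterion}

Extending $k$, we assume that the marked points $a_1,\dots,a_l\in\bbA^1$ and the eigenvalues are rational. Let $Z^\calE$ be the variety of tuples $(h,F_1,\dots,F_l)$, where $h\in\End(\calE)$ is nilpotent and $F_i$ is a complete flag stable under $h(a_i)$.

\begin{theorem}\label{criterion}
Assume that $\df Z^{\calE'}\le\rk\calE'-1$ for all proper non-zero direct summands $\calE'$ of $\calE$. Then $\calX^\calE_\bfS$ has pure cohomology if and only if $\df Z^\calE\le n-1$.
\end{theorem}

The Fourier transform in the proof is that of \cite{HLR,L1,DGT}. For quivers, Davison \cite{Da} derived purity from nilpotent endomorphisms by a different method.

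\begin{proof}
By Serre duality, $X^\calE_\bfS$ is an affine bundle over the variety of $(y_i)\in\prod S_i$ such that $\sum_i\Tr(y_ih(a_i))=0$ for all $h\in\End(\calE)$. Order the eigenvalues $\sigma_i$ of $S_i$. Then $S_i$ is an affine bundle over the flag variety. Consider the sheaf $\mathcal L_\psi(\sum_i\Tr(y_ih(a_i)))$ on $\End(\calE)\times\prod S_i$, and integrate it either along $h$ or along these affine bundles. With Lemma \ref{defect}(c) this gives
$$
\df\calX^\calE_\bfS+n-1=\df X^\calE_\bfS=\df(\widetilde Z,\mathcal L).
$$
Here $\widetilde Z$ is defined like $Z^\calE$ but without nilpotency, and $\mathcal L=\mathcal L_\psi(\sum_i\langle\sigma_i,{\rm gr}_{F_i}h(a_i)\rangle)$.

The eigenvalues of $h$ are constant on $\bbP^1$. Stratify $\widetilde Z$ by their number $e$. The closed stratum $e=1$ is $\bbA^1\times Z^\calE$, and $\mathcal L$ is trivial on it. By Lemma \ref{defect}(a), it is enough to show that the other strata have defect at most $n-1$.

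Order the eigenvalues. This gives a finite cover of the stratum, which is a disjoint union of varieties
$$
{\rm Conf}_e(\bbA^1)\times\Big(G\times^{\prod\Aut(\calE_j)}\prod_{j=1}^eZ^{\calE_j}\Big),\qquad\calE=\calE_1\oplus\dots\oplus\calE_e .
$$
The two groups have the same rank, so the second factor has defect at most $n-e$. The sheaf comes from a linear form $\sum c_jz_j$ on the first factor. By genericity $\sum c_j=0$ and no proper subsum vanishes. For $e\ge2$ this sheaf has no cohomology on $\bbA^e$, and the complement of ${\rm Conf}_e$ is a union of smaller configuration spaces with forms of the same kind. By induction the first factor has defect at most $e-1$. The total is at most $n-1$.
\end{proof}

\subsection{Proof of Theorem \ref{positive}}\label{cases}

Each bundle of the theorem is determined by its rank, its degree and its extreme summands, so Proposition \ref{poly} applies to it. The class of these bundles is closed under direct summands. By Proposition \ref{cheb} and Theorem \ref{criterion}, it suffices to prove $\df Z^\calE\le n-1$. The variety $Z^\calE$ is unchanged by twisting or dualizing $\calE$. We use the fact that the cohomology of a Springer fibre for $\GL_n$ is a quotient of that of the flag variety $\mathcal B$ \cite{HS}. In particular it is pure.

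\medskip\noindent\emph{The case $\calE=\calO^n$.} Stratify by the Jordan type of $h$. Centralizers are connected of rank at least $1$, and Lemma \ref{defect}(c) gives the bound.

\medskip\noindent\emph{The case $\calE=\calO(d)\oplus\calO^{n-1}$, $d>0$.} Write $h=\left(\begin{smallmatrix}0&u(t)\\0&B\end{smallmatrix}\right)$ and stratify by the Jordan type of $B$. By Lemma \ref{defect}(c), it is enough to show that the fibre $Z_B$ over a fixed $B$ is pure. For a constant row $u$, the rank of $\left(\begin{smallmatrix}0&u\\0&B\end{smallmatrix}\right)^{j+1}$ is determined by whether $u$ vanishes on $\ker B\cap\im B^j$. So the Jordan type is constant on the differences $W_j\setminus W_{j-1}$ of a strictly increasing chain of linear subspaces of $k^{n-1}$.

Let $I_j\subset H^{2i}(\mathcal B)$ be the kernel of restriction to the Springer fibres over $W_j\setminus W_{j-1}$. It depends only on the Jordan type. These kernels form a subsheaf of a constant sheaf, so $I_{j-1}\subset I_j$. Therefore the sheaf formed by the $H^{2i}$ of the Springer fibres has a filtration whose quotients are constant sheaves of weight $2i$ on the closed subspaces $W_j$. It follows that $H_c^*(Z_B)$ is built from the cohomology of the vector spaces $\{u(t):u(a_i)\in W_{j_i}\text{ for all }i\}$, with shifts that preserve the defect. Thus $Z_B$ is pure.

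\medskip\noindent\emph{The case of rank $3$ with distinct degrees.} Now $h$ is strictly upper triangular. Its entries $x=h_{12}$, $y=h_{23}$, $z=h_{13}$ are polynomials of degree at most $d$, $d'$, $d+d'$. Stratify each flag variety into Bruhat cells. On the six cells, stability of the flag at a point $a$ amounts to the following equations on the values at $a$:
$$
\text{none};\qquad x=0;\qquad y=0;\qquad x=0,\ z=\xi y;\qquad y=0,\ z=\xi x;\qquad x=y=z=0 .
$$
Here $\xi=\xi_a$ is one of the affine coordinates of the cell. Fix a cell at each point. Then $(x,y)$ runs over a vector space $W$, and the remaining equations are linear in $z$ and the $\xi_a$. Those in which no $\xi_a$ effectively occurs have the form $z(a)=0$, with $a$ a common zero of $x$ and $y$. If $(x,y)\ne0$ there are at most $\max(d,d')$ such points, so the equations are independent. The stratum is therefore the union of a vector bundle over $W\setminus0$ and an affine space. Hence $\df Z^\calE\le1$.\qed

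\section{Counterexamples}\label{sharp}

\subsection{Dependence on the position of the points}

We prove Theorem \ref{negative}(i). The example comes from Birkhoff's one-parameter family of invariant subspaces \cite{Bi,RS}.

Fix $d\ge2$. Let $D$ consist of $70d+1$ rational points of $\bbA^1$. Let $N(D)$ be the number of nilpotent endomorphisms $h$ of $\calO(d)^6\oplus\calO^6$ whose Jordan type is
$$
(5,5,2)\text{ at $d$ given points},\quad(6,4,1,1)\text{ at $d$ given points},\quad(6,3,3)\text{ at $2d$ given points},
$$
and $\nu=(6,4,2)$ at the other points of $D$. Let $P_1,P_2,P_3$ be the monic polynomials whose roots are the first three sets. The minors of $h,\dots,h^{11}$ have degree at most $6d$, so such an $h$ has type $\nu$ over $F=k(t)$.

It is enough to find $D,D'$ with $N(D)\ne N(D')$. Indeed, suppose that the numbers $\calA$ agree for $D$ and $D'$, over all extensions of $k$ and for all $m_1,m_2\le6$. By (\ref{log}), so do the numbers of pairs formed by a nilpotent $h$ and stable flags of given types. The matrix counting flags of type $\mu$ stable under a nilpotent matrix of type $\lambda$ is invertible, being a product of the Kostka and modified Kostka--Foulkes matrices. Hence $N(D)=N(D')$.

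The diagonal blocks of $h$ define two $k[z]$-modules $A,B$ of length $6$, which we identify with partitions. The type of $h(a)$ is that of the middle term of the class of the corner block in $V=\Ext^1_{k[z]}(B,A)$. So $N(D)$ is a sum over $(A,B)$, with positive coefficients independent of $D$, of the numbers of $X\in V\otimes k[t]^{\le d}$ having the prescribed types.

An element of $V(F)$ is a matrix $X$ with $x_{ij}\in F[[z]]/z^{\min(A_i,B_j)}$. Its middle term is the cokernel of
$$
M=\begin{pmatrix}{\rm diag}(z^{A_i})&X\\0&{\rm diag}(z^{B_j})\end{pmatrix}.
$$
Let $Q\subset\Aut(A)\times\Aut(B)$ be the split solvable subgroup acting by matrices that are triangular modulo $z$. It allows us to multiply a row by a unit and to add any multiple of a row to a later row. For $i<i'$ it allows us to add to row $i$ a multiple of row $i'$ by an element divisible by $z^{\max(1,A_i-A_{i'})}$. The same operations are allowed on columns. For $A=B=(4,2)$ let $V'\subset V$ be the space of matrices
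$$
X=\begin{pmatrix}az^2+a'z^3&bz\\ cz&e+e'z\end{pmatrix}.
$$
For other $(A,B)$ let $V'$ be empty.

\begin{lemma}\label{orbits}
The elements of $V(F)\setminus V'(F)$ of type $\nu$ form finitely many $Q(F)$-orbits, and each orbit meets $V(k)$.
\end{lemma}

\begin{proof}
Consider the bipartite graph of the non-zero entries of $X$. If it is a forest, scaling rows and columns makes every non-zero entry a power of $z$. So it is enough to reach a forest. Write $\ell$ for the number of parts. Since $\nu$ has three parts, $\ell(A),\ell(B)\le3$, and $X\bmod z$ has rank $\ell(A)+\ell(B)-3$. We may assume that $X\bmod z$ is a partial permutation matrix $w$. If there is only one row or one column, there is nothing to do.

Suppose $\ell(A)=3$. Then a lift of $X$ to $F[[z]]$ has a left inverse, so $w-X=YX$ with $Y$ divisible by $z$. Replace the first row of $Y$ by zero. As $|A|=6$ we have $A_2-A_3\le1$, so $1+Y$ is an allowed operation. It makes the last two rows of $X$ equal to those of $w$, and the graph is a forest. The case $\ell(B)=3$ is symmetric.

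Suppose $\ell(A)=\ell(B)=2$. We only need to make one entry zero. If the single $1$ of $w$ is in the first row or column, it clears the entry below it or to its right. So let it be in position $(2,2)$. If $A=(3,3)$ we can clear $x_{12}$, and if $A=(5,1)$ then $x_{21}=0$ already. The same applies to $B$. There remains the case $A=B=(4,2)$, with $x_{11},x_{12},x_{21}$ divisible by $z$. This condition is $Q$-stable. For type $\nu$ the $2\times2$ minors of $M$ are divisible by $z^2$, which forces $X\in V'(F)$.
\end{proof}

\begin{lemma}\label{adelic}
For $\gamma\in V(k)$, the number $N_\gamma(D)$ of $X\in Q(F)\gamma\cap(V\otimes k[t]^{\le d})$ having the prescribed types does not depend on the position of the points.
\end{lemma}

\begin{proof}
Let $\mathbf A$ be the ring of ad\`eles of $F$ and $\mathbf O=\prod O_v$. Let $\Xi_D\subset V(\mathbf A)$ be the set of elements which are integral at the finite places, lie in $t^dV(O_\infty)$ at infinity, and have reductions of the prescribed types along $D$. It is $Q(\mathbf O)$-stable. Let $Q^1\subset Q(\mathbf A)$ be the subgroup on which all characters of $Q$ have degree zero. Since ${\rm Pic}^0(\bbP^1)$ and $H^1(\bbP^1,\calO)$ vanish, $Q^1=Q(F)Q(\mathbf O)$. Also $Q(F)\cap Q(\mathbf O)=Q(k)$.

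Let $\Gamma\subset Z$ be the stabilizers of $\gamma$ in $Q(F)\subset Q^1$, and put $\Sigma_D=\{g\in Q^1/Q(\mathbf O):g^{-1}\gamma\in\Xi_D\}$. The groupoid $\Gamma\backslash\Sigma_D$ has cardinality $N_\gamma(D)/|Q(k)|$. Splitting $\Sigma_D$ into $Z$-orbits gives, for a left Haar measure on $Z$,
$$
\frac{N_\gamma(D)}{|Q(k)|}={\rm vol}(\Gamma\backslash Z)\sum_{g\in Z\backslash\Sigma_D}\frac1{{\rm vol}({\rm Stab}_Z\,g)} .
$$
A permutation of the rational points of $\bbA^1$ carrying $D$ to $D'$ defines a $k$-algebra automorphism of $\mathbf A$, by identifying the local parameters $t-a$. It preserves $\mathbf O$, $Q^1$ and $Z$, hence also the Haar measure, and it carries $\Sigma_D$ to $\Sigma_{D'}$. So the last sum is the same for $D$ and $D'$. The first factor does not involve $D$.
\end{proof}

It remains to study $V'$. Put $\Delta=ae-bc$, and let $v_m$ be the least valuation of an $m\times m$ minor of $M$. We have $v_1\ge0$, $v_2\ge2$ and $v_3\ge6$, with equality if and only if $e\ne0$, $\Delta\ne0$ and $a\ne0$ respectively. If exactly one of $e,\Delta,a$ vanishes, then $b\ne0$ and the corresponding $v_m$ increases by exactly $1$. The type is $(12-v_3,v_3-v_2,v_2-v_1,v_1)$. Thus it is $\nu$ exactly when $ae\Delta\ne0$. It is $(5,5,2)$, $(6,4,1,1)$ or $(6,3,3)$ exactly when $a$, $e$ or $\Delta$, respectively, is the only one to vanish.

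Our conditions therefore say that $a(t),e(t),\Delta(t)$ are non-zero constant multiples of $P_1,P_2,P_3$. Regard polynomials of degree $\le2d$ as binary forms of degree $2d$, and let $\tau$ count their divisors of degree $d$ up to scalars. The number of solutions in $V'\otimes k[t]^{\le d}$ is
$$
q^{2d+2}(q-1)^3\,T(D),\qquad T(D)=\sum_{\lambda\in k^\times}\tau(P_1P_2-\lambda P_3).
$$
By Lemmas \ref{orbits} and \ref{adelic}, it suffices to show that $T(D)$ is not constant.

Fix a prime $p\nmid2d(2d-1)$. We take $P_1P_2=g-c_1$ and $P_3=g-c_2$, where $g$ is monic of degree $2d$ and $c_1\ne c_2$ are non-critical values in $\overline\F_p$. Let $\F_q$ be a large field containing their roots and the $2d$-th roots of unity. For $g=t^{2d}$, the polynomial $g-c$ splits for $(q-1)/2d$ non-zero values of $c$. Since $d\ge2$,
$$
T(D)\ge\frac q{2d}\binom{2d}d-O(1)\ge\frac32\,q-O(1).
$$
The polynomial $g=t^{2d}-t$ has simple critical points with distinct values, so its geometric monodromy group is $\Sym_{2d}$ \cite[\S4.4]{Se}. The curve of degree $d$ divisors contained in a fibre of $g$ is then geometrically irreducible, and $T(D)=q+O(\sqrt q)$. For large $q$ the two values differ.\qed

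\subsection{Failure of purity}

We prove Theorem \ref{negative}(ii). Put $j=5$ and $l=3j+2=17$. Suppose that for all $\calE=\calO(1)^{m_1}\oplus\calO^{m_2}$ with $m_1,m_2\le3j$, and general complex $(\mathcal D,\bfS)$, the formula in (C) holds for complete flags and $w=1$. We derive a contradiction. This also proves the assertion on purity: a pure Hodge structure would imply that formula, by Propositions \ref{poly} and \ref{points} and Katz's theorem \cite[Proposition 5.2.1]{L1}.

Take a general specialization of large characteristic. By Proposition \ref{points}, the number of points of $\calX^\calE_\bfS$ over every extension $\F_q$ is $\sum_i\dim H_c^{2i}\,q^i$. Comparing Euler characteristics, the odd cohomology vanishes. The upper bound on weights then forces purity. By Theorem \ref{criterion} and induction on the rank, all these bundles satisfy
\begin{equation}\label{hyp}
\df Z^\calE\le\rk\calE-1
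\end{equation}
for marked points in general position.

\subsubsection*{Reduction to chains}

Let $V=\bigoplus_{i=1}^6V_i$ be a graded vector space of dimension at most $(j-1,j,j+1,j+1,j,j-1)$, and put
$$
\calE=\calO\otimes(V_1\oplus V_2\oplus V_3)\ \oplus\ \calO(1)\otimes(V_4\oplus V_5\oplus V_6).
$$
An endomorphism of degree $1$ is a chain $h=(h_1,\dots,h_5)$, in which $h_3$ has entries of degree $\le1$ in $t$ and the other maps are constant. Fix a dimension vector at each marked point $a$. Let $Y(V)$ be the variety of chains together with graded $h(a)$-stable subspaces $U_a\subset V$ of these dimensions. Let $Y'(V)$ be the open subset where $h_1,h_2$ are injective. Let $Y''(V)\subset Y'(V)$ be the open subset where moreover $h_4,h_5$ are surjective.

\begin{lemma}\label{chains}
Under (\ref{hyp}) we have $\df Y''(V)\le\dim V$.
\end{lemma}

\begin{proof}
The bound (\ref{hyp}) persists when each complete flag is replaced by a single stable subspace, because the partial Springer sheaves are direct summands of the Springer sheaf \cite{BM}. Let $\Gm$ act on this variety through the grading, combined with the inverse scaling of $h$. Then $Y(V)$ is open and closed in the fixed locus. By Lemma \ref{defect}(d), $\df Y(V)\le\dim V-1$ for $V\ne0$.

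We prove $\df Y'(V)\le\dim V$ by induction on $\dim V$. On the closed complement of $Y'(V)$, the subchain $V'=(\ker h_2h_1,\ker h_2,0,0,0,0)$ is non-zero. Stratify by the dimension vectors of $V'$ and of the $U_a\cap V'$. A stratum is induced from a parabolic subgroup of $\prod\GL(V_i)$, so it has the same defect as its fibre over a fixed $V'$. That fibre maps to $Y(V')\times Y'(V'')$, where $V''=V/V'$.

The fibres of this map consist of an extension block $\eta:V_1''\to V_2'$ and of maps $g_{a,i}:U''_{a,i}\to V'_i/U'_{a,i}$, $i=1,2$, subject to
$$
g_{a,2}h_1''=h_1'g_{a,1}+\eta\quad\text{on }U''_{a,1}.
$$
Since $h_1''$ is injective, these linear equations are independent, and the map is a vector bundle. Each stratum thus has defect at most $(\dim V'-1)+\dim V''$. Lemma \ref{defect}(a) gives $\df Y'(V)\le\dim V$. The dual argument inside $Y'(V)$, with the largest quotient chain supported in degrees $5,6$, gives the bound for $Y''(V)$.
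\end{proof}

Now take $V$ of the maximal dimension, so that $\dim V=6j$. Divide the marked points into sets $D_+,D_0,D_-$ of sizes $j+2,j,j$. At their points use the respective dimension vectors
$$
(0,0,1,0,0,0),\qquad(0,1,1,1,0,0),\qquad(1,1,1,2,1,0).
$$
On $Y''(V)$, a subspace $U_a$ is then the same as a line in the kernel of $h_3(a)$, $h_4h_3(a)h_2$ or $h_5h_4h_3(a)h_2h_1$, respectively.

We rewrite this with matrices. Let $Y$ be the variety of data
$$
x_0=x,\qquad x_+=\begin{pmatrix}x&b\\c&f\end{pmatrix},\qquad x_-=\begin{pmatrix}x&v\\u&0\end{pmatrix},
$$
together with a line in $\ker x_*(a)$ for each $a\in D_*$, $*\in\{+,0,-\}$. Here $x$ is a $j\times j$ matrix, $x_\pm$ have size $j+1$, the entries of $x_+$ have degree $\le1$, and $u,v$ are constant and non-zero.

The fibre of $Y''(V)$ over $(h_1,h_2,h_4,h_5)$ is isomorphic to the fibre of $Y$ over $(u,v)$. The first base is homogeneous under a group of rank $6j$, with connected stabilizer of rank $2j+2$. The second is homogeneous under $\GL_j\times\GL_j$, with connected stabilizer of rank $2j-2$. Lemmas \ref{chains} and \ref{defect}(c) give
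\begin{equation}\label{bound}
\df Y\le6j-(4j-2)+2=14 .
\end{equation}

We work at the generic point of the space of configurations in which $D_0$ is unordered. Weights are defined by spreading out, and the geometric Galois group $\Gamma$ of this point acts on cohomology. Let ${\rm sgn}$ be the sign character of its action on $D_0$. Let $U\subset Y$ be the open subset where $\det x\not\equiv0$. We will show that ${\rm sgn}$ is a composition factor in the part of defect $15$ of $H_c^*(U)$, and that it occurs in $H_c^*(Y\setminus U)$ only with defect at most $12$. By the long exact sequence, this contradicts (\ref{bound}).

For fixed $x$, let $Y_x^+$ be the variety of $(b,c,f)$ with lines along $D_+$, and $Y_x^-$ that of $(u,v)$ with lines along $D_-$.

\subsubsection*{The open part}

On $U$ the determinant of $x$ has the $j$ simple roots $D_0$. So $x$ lies in the $\GL_j\times\GL_j$-orbit of ${\rm diag}(t-s)_{s\in D_0}$. A rational point of this orbit is multiplication by $t-s$ on the algebra of functions on $D_0$. Its stabilizer is the torus $T=\Gm^{D_0}$, whose factors are permuted by $\Gamma$.

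All kernel lines are unique on $U$, and those along $D_\pm$ exist if and only if $\det x_\pm\equiv0$. These conditions read
$$
f=\sum_{s\in D_0}\frac{c_s(t)b_s(t)}{t-s},\qquad\sum_{s\in D_0}\frac{u_sv_s}{t-s}=0 .
$$
The first says that $b_s(s)c_s(s)=0$ for all $s$, and it determines $f$. The second says that $u_sv_s=0$ for all $s$.

Let $\mathsf C\subset\bbA^2$ be the union of the two axes. It has defect $1$, attained on the line $H_c^1(\mathsf C)$. Then $Y_x^+=\mathsf C^{D_0}\times\bbA^{2j}$, and $Y_x^-$ is the complement in $\mathsf C^{D_0}$ of the closed set $\{u=0\}\cup\{v=0\}$, which has defect $1$. Both have defect $j$. In both cases the part of that defect is $H^1_c(\mathsf C)^{\otimes D_0}$, on which $\Gamma$ acts by ${\rm sgn}$ because the factors have odd degree.

The variety $\GL_j\times\GL_j\times Y_x^+\times Y_x^-$ is a $T$-torsor over $U$. It has defect $4j$, and $\Gamma$ acts trivially on the part of that defect. By Lemma \ref{defect}(c), $\df U=3j$. By the Leray spectral sequence, the part of defect $4j$ is a subquotient of the tensor product of $H_c^j(T)={\rm sgn}$ with the part of defect $3j$ of $H_c^*(U)$. Hence ${\rm sgn}$ occurs in $H_c^*(U)$ with defect $3j=15$.

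\subsubsection*{The closed part}

Stratify $Y\setminus U$ by the generic corank $\rho\ge1$ of $x$, and forget the lines along $D_0$. The fibres of this map are products of projective spaces. Its higher direct images are sums of constant sheaves on the closed subsets
$$
Y_{\rho,\kappa}=\{{\rm corank}\,x(s)\ge\kappa(s)\text{ for all }s\in D_0\},\qquad\kappa:D_0\to\mathbb Z_{\ge1},
$$
placed in degree and weight $2\sum(\kappa(s)-1)$. The group $\Gamma$ permutes the functions $\kappa$, and the contribution of an orbit is induced from a stabilizer $\Gamma_\kappa$.

Suppose that $\kappa(s)=\kappa(s')\le\rho$ for some $s\ne s'$. Then $Y_{\rho,\kappa}$ is defined without reference to $s$ and $s'$. The subgroup of $\Gamma_\kappa$ fixing the separable closure of the field of the other points acts trivially on its cohomology. This subgroup contains an element exchanging $s$ and $s'$. By Frobenius reciprocity, the orbit of $\kappa$ does not contribute ${\rm sgn}$.

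Otherwise the set $D'=\{s:\kappa(s)>\rho\}$ has at least $j-\rho$ elements. The pencil $x$ has generic rank $j-\rho$, and its rank drops along $D'$. By Kronecker's normal form, either $Y_{\rho,\kappa}$ is empty, or $|D'|=j-\rho\le4$ and $x$ lies in the orbit of
$$
x={\rm diag}(t-s)_{s\in D'}\oplus0_\rho .
$$
The stabilizer is connected of rank $j+\rho$. Hence
$$
\df Y_{\rho,\kappa}=\df Y_x^++\df Y_x^-+j-\rho,
$$
and it remains to prove that $\df Y_x^\pm\le4$. As before, we may replace the lines along $D_\pm$ by lower bounds on the coranks of the $x_\pm(a)$.

We use the following remark. For a linear subspace $L\subset\bbA^{D'}$, the variety
$$
\mathsf C_L=\{(\beta,\gamma)\in\bbA^{D'}\times\bbA^{D'}:(\beta_s\gamma_s)_s\in L\}
$$
has defect at most $|D'|\le4$. Indeed, the stratum on which $\beta$ has support $J$ is the product of $\Gm^J$ and a vector space.

Write $\bar b,\bar c,\bar u,\bar v$ for the components along the zero block of $x$. For $a\in D_+$, the corank of $x_+(a)$ equals that of
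$$
\begin{pmatrix}0_\rho&\bar b(a)\\\bar c(a)&g(a)\end{pmatrix},\qquad
g=f-\sum_{s\in D'}\frac{c_s(t)b_s(t)}{t-s}=f'-\sum_{s\in D'}\frac{\beta_s\gamma_s}{t-s}.
$$
Here $\beta_s=b_s(s)$ and $\gamma_s=c_s(s)$, and the polynomial $f'$ of degree $\le1$ replaces $f$ as a free variable. The value $g(a)$ affects the corank only if $\bar b(a)=\bar c(a)=0$. In that case the only equation that a lower bound can impose is $g(a)=0$.

Stratify $\bar b$ by its zero set in $D_+$, which is empty, one point, or everything. These strata have defect at most $2$, $1$ and $0$. Do the same for $\bar c$. If $(\bar b,\bar c)\ne0$, at most one equation $g(a)=0$ occurs. It can be solved in $f'$, so we get an affine bundle over a base of defect at most $4$. If $\bar b=\bar c=0$, eliminating $f'$ gives an affine bundle over some $\mathsf C_L$. Thus $\df Y_x^+\le4$.

For $x_-$ the vectors $\bar u,\bar v$ are constant. If one of them is non-zero, no equation occurs. The strata are then products of two punctured vector spaces and an affine space, of defect $2$. If both vanish, we get the complement of $\{u=0\}\cup\{v=0\}$ in some $\mathsf C_L$, of defect at most $4$. Thus $\df Y_x^-\le4$.

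Therefore ${\rm sgn}$ occurs in $H^*_c(Y\setminus U)$ only with defect at most $12$. This completes the proofs of Theorems \ref{negative} and \ref{main}.\qed

\end{document}
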